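\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Ent}{Ent}
\def\qed{\hfill $\Box$\medskip}

\title{Counting queens in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show for every fixed $d \ge 2$ that the number of ways to place $n^{d-1}$ non-attacking queens on the $d$-dimensional chessboard of side $n$ is $((1+o(1))ne^{-\alpha_d})^{n^{d-1}}$, where $\alpha_d$ is the limit of the values of an explicit sequence of convex programs. We also show that a random such placement has a limit shape. This extends Simkin's solution of the $n$-queens problem to all dimensions.
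\end{abstract}

\section{Introduction}

In how many ways can a chessboard be filled with non-attacking queens? For the usual board this question goes back to 1848, and Pauls showed in 1874 that $n$ queens fit on the $n$ by $n$ board for all $n \ge 4$ (see the survey \cite{BS}). Good estimates for the number of solutions are much more recent. Following an upper bound of Luria \cite{L} and lower bounds of Bowtell and Keevash \cite{BK} and Luria and Simkin \cite{LS}, Simkin \cite{S} proved that there are $((1+o(1))ne^{-\alpha})^n$ solutions, and that a random one has a limit shape. The constant $\alpha$ is the value of a convex optimisation problem, and is about $1.944$ (see \cite{NAB}).

We consider the same question in $d$ dimensions. The \emph{board} is $\{0,\dots,n-1\}^d$, and its elements are \emph{cells}. Let $\mc{E}$ be the set of nonzero vectors in $\{-1,0,1\}^d$ whose first nonzero coordinate is $1$. These are the $D=(3^d-1)/2$ \emph{directions} in which a queen moves. A \emph{segment} with direction $\eps$ is the intersection of the board with $z+\mb{Z}\eps$ for some cell $z$; segments with different directions are regarded as different. A set of non-attacking queens has at most one cell in each segment, so has size at most $n^{d-1}$. If equality holds we call it a \emph{configuration}. Let $Q_d(n)$ be the number of configurations.

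The case $d=3$ was introduced by McCarty \cite{M} under the name of queen squares. Linear constructions give configurations whenever all prime factors of $n$ exceed $2^d$ (Klarner \cite{Kl}, van Rees \cite{vR}, Nudelman \cite{N}), and van Rees conjectured that this condition is necessary for $d=3$ (see \cite[section 3.1.1]{Ku}). Halberstam, Lee and Schildkraut \cite{HLS} recently showed that it is necessary, for every $d$, if moves wrap around the edges of the board. Kunt \cite{Ku} surveys the problem on the ordinary board and gives computational results on the number and distribution of configurations. For rooks, the configurations are Latin hypercubes, and there are $((1+o(1))ne^{1-d})^{n^{d-1}}$ of them, by results of Linial and Luria \cite{LL} and Keevash \cite{K2}. We know of no earlier such formula for queens in any dimension $d \ge 3$. Ours uses the following fractional relaxation.

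\begin{defn}
A \emph{fractional configuration} is a non-negative weighting $y$ of the cells, with total weight $n^{d-1}$, in which each segment $s$ has \emph{load} $y(s) := \sum_{z \in s} y_z \le 1$. Writing $\psi(u)=(1-u)\log(1-u)$, we define
\[ I(y) = D-1 + n^{1-d} \Big( \sum_z y_z \log(ny_z) + \sum_s \psi(y(s)) \Big). \]
Let $\alpha_d(n)$ be the minimum of the convex function $I$ over all fractional configurations on the board of side $n$.
\end{defn}

\begin{theo} \label{main}
For each $d \ge 2$ the limit $\alpha_d = \lim_{n \to \infty} \alpha_d(n)$ exists, and
\[ Q_d(n) = \big( (1+o(1))\, n e^{-\alpha_d} \big)^{n^{d-1}}. \]
\end{theo}

Thus $\alpha_2$ is Simkin's constant. We will see that $4.59 < \alpha_3 \le 19/3$ and $\alpha_d = \Theta(3^d/d)$. The formula has no arithmetic condition on $n$, so it implies in particular that the conjecture of van Rees fails on the ordinary board. Our second result describes a typical configuration.

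\begin{theo} \label{shape}
For each $d \ge 2$ there is a probability density $f^*$ on $[0,1]^d$ such that, for any box $A \sub [0,1]^d$ and $\delta \in (0,1)$, a uniformly random configuration $Q$ satisfies
\[ \mb{P}\Big( \Big| n^{1-d}|Q \cap nA| - \int_A f^* \Big| > \delta \Big) \le \exp\big( -(\delta^2-o(1))n^{d-1} \big). \]
\end{theo}

The main work is in the lower bound. As in \cite{S} and \cite[section 2]{K3}, we count the outcomes of a random process that places almost all of the queens, and then complete each outcome. Two difficulties arise when $d \ge 3$. Firstly, completion is now a design problem. Keevash's decomposition theorem solves this problem for rooks, but gives no control over diagonals. We will therefore treat its output as provisional, and exchange each of its cells for others that lie on diagonals set aside in advance. Secondly, some diagonals cannot be set aside. For example, when $d=3$ the plane $z_1=z_2$ contains $n$ queens and only $n$ segments with direction $(1,1,0)$, so all of these are occupied, and nearby planes have very little room. We will stratify the board according to such near coincidences of coordinates, and complete one stratum at a time.

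Section \ref{sec:tools} states the results that we use from the literature. We prove the upper bound in section \ref{sec:upper}, and a corresponding lower bound for approximate solutions in section \ref{sec:nibble}. The stratification is described in section \ref{sec:flats} and the exchanges in section \ref{sec:switch}. We combine these in section \ref{sec:lower} and deduce the theorems in section \ref{sec:proofs}. Section \ref{sec:end} has some further questions.

\section{Preliminaries} \label{sec:tools}

Throughout, $d$ is fixed and $n$ is large. The notation $\tO$ hides factors polynomial in $\log n$, and `whp' means with probability $1-n^{-\omega(1)}$, so we can take union bounds over polynomially many events. We write $g(X)=\sum_{x \in X} g(x)$, and $\Ent$ for Shannon entropy.

We use the standard inequalities of Chernoff and McDiarmid, and the following consequence of Freedman's inequality \cite{F}. Suppose $X$ is a function of independent variables, each of which affects $X$ by at most $c$, and the $i$th of which takes some default value with probability at least $1-p_i$. Then
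\begin{equation} \label{freedman}
\mb{P}(|X-\mb{E}X| \ge t) \le 2\exp\Big( -\frac{t^2}{2ct+4c^2\sum_i p_i} \Big).
\end{equation}

Next we state a theorem of Haxell \cite{H}, and a case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}.

\begin{theo} \label{haxell}
If the vertices of a graph with maximum degree at most $\Delta \ge 1$ are partitioned into classes of size at least $2\Delta$ then some independent set meets every class.
\end{theo}

\begin{theo} \label{egj}
Let $\xi=1/(100D^2)$ and $\Delta$ be large. Let $H$ be a $D$-graph with degrees at most $\Delta$, pair degrees at most $\Delta^{1/2}$ and at most $\exp(\Delta^{\xi^2})$ edges. Suppose we are given at most $\exp(\Delta^{\xi^2})$ non-negative edge weightings $\omega$, each with $\omega(H) \ge \Delta^{3/2}\max_e \omega(e)$. Then some matching $M$ has $\omega(M)=(1 \pm \Delta^{-\xi})\omega(H)/\Delta$ for all of them.
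\end{theo}

Our last tool is Keevash's decomposition theorem, in the following form.

\begin{theo} \label{keevash}
There is $C=C(d) \ge d$ such that the following holds for $3 \le k \le d$, large $n$ and $n^{-1/C} \le \theta \le 1/C$. Let $V_1,\dots,V_k$ be disjoint sets with sizes in $[n/2,n]$. Let $\Phi$ be a family of sets with at most one point in each $V_j$ that contains all singletons and is closed under taking subsets. Let $G$ be a family of $(k-1)$-sets in $\Phi$. Call a $k$-set in $\Phi$ a block if all of its $(k-1)$-subsets are in $G$. Suppose that
\begin{enumerate}
\item for each $e \in \Phi$, the number of members of $G$ that contain $e$ and avoid $V_j$ is the same for all $j$ with $e \cap V_j = \emptyset$,
\item the blocks have weights in $[\theta/n,1/(\theta n)]$ such that the blocks containing any member of $G$ have total weight $1 \pm \theta^C$,
\item given $j$ and at most $C$ sets $e \in \Phi$ avoiding $V_j$, there are at least $\theta n$ points $v \in V_j$ such that all the sets $e \cup \{v\}$ are in $\Phi$, and those of size $k-1$ are in $G$.
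\end{enumerate}
Then some set of blocks covers each member of $G$ exactly once.
\end{theo}

This follows from \cite[Theorem 5.15]{K3}, which rests on the main result of \cite{K2}. We take one colour, $H=K^{k-1}_k$, the partition of $[k]$ into singletons, and $\omega=(\theta/2k)^{kh}$, where $h=2^{50k^3}$. Condition (i) gives the divisibility hypothesis there, and for large $C$ condition (ii) gives regularity. Embedding one vertex at a time using (iii) gives $(\omega,h)$-extendability.

\section{The upper bound} \label{sec:upper}

The proof of the following lemma is a variant of the random ordering argument of \cite{Ra,LL,L}. We treat empty segments on the same footing as queens, which avoids any need to understand correlations between different directions.

\begin{lemma} \label{upper}
Fix $c>0$. Let $\mc{F}$ be a family of at least $(cn)^{n^{d-1}}$ configurations, and let $y_z$ be the proportion of them that contain $z$. Then $y$ is a fractional configuration and
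$\log |\mc{F}| \le n^{d-1}(\log n - I(y) + o(1))$.
\end{lemma}

\nib{Proof.}
Let $V$ be the set of segments, so $|V|=O(n^{d-1})$. A \emph{tile} is either a singleton in $V$ or the set of $D$ segments through some cell (which we identify with the cell). A uniformly random $Q \in \mc{F}$ defines a random partition of $V$ into tiles. Let $y_e$ be the probability that it uses the tile $e$. Then $y_{\{s\}}=1-y(s)$ and $Y := \sum_e y_e = |V|-(D-1)n^{d-1}$. Thus we need to show
\begin{equation} \label{goal}
\Ent(Q) \le -\sum_e y_e \log y_e + Y - |V| + o(n^{d-1}).
\end{equation}

Call a cell $z$ \emph{heavy} if $y_z>n^{-1/2}$, and call all other tiles \emph{light}. As $Q$ has one cell in each segment with direction $(1,0,\dots,0)$, subadditivity gives $\Ent(Q) \le -\sum_z y_z\log y_z$, so $\sum_z y_z \log(ny_z)=O(n^{d-1})$. Each term here is at least $-1/n$, so the heavy cells have total weight $\mu=O(n^{d-1}/\log n)$. The set of heavy cells in $Q$ has entropy at most $\mu-\sum_{z \text{ heavy}} y_z\log y_z$.

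For $V' \sub V$ let $Z(V')=\sum_M \prod_{e \in M} y_e$, summed over all partitions $M$ of $V'$ into light tiles. We claim that
\begin{equation} \label{Z}
\log Z(V') \le Y-|V'|+o(n^{d-1}).
\end{equation}
This implies (\ref{goal}). Indeed, let $V'$ be the set of segments missing the heavy cells of $Q$, so that $\mb{E}|V'|=|V|-D\mu$. By Gibbs' inequality, the entropy of $Q$ given its heavy cells is at most $\mb{E}\log Z(V') - \sum_{e \text{ light}} y_e\log y_e$.

To prove (\ref{Z}), fix an integer $R$ and consider any $M$ together with a colouring $M=M_1 \cup \dots \cup M_R$. Let $V_i$ be the union of the tiles with colour at most $i$. Put $q^i_e=R^{-1}(i/R)^{-|e|}y_e$, and let $\Lambda_i$ be the sum of $q^i_e$ over light tiles $e \sub V_i$. The classes $M_{i+1},\dots,M_R$ determine $V_i$, and given these the sum of $\prod_{e \in M_i} q^i_e$ over all choices of $M_i$ is at most $\exp(\Lambda_i)$. Hence the sum over all coloured partitions of $\prod_i (\exp(-\Lambda_i) \prod_{e \in M_i} q^i_e)$ is at most $1$. In terms of a uniformly random colouring of each $M$, this says
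\[ \sum_M \Big( \prod_{e \in M} y_e \Big)\, \mb{E}\exp\Big( \sum_i \sum_{e \in M_i} |e|\log(R/i) - \sum_i \Lambda_i \Big) \le 1. \]
The double sum has mean $|V'|R^{-1}\sum_i\log(R/i) = (1-O(R^{-1}\log R))|V'|$. Distinct tiles share at most one segment, so $\mb{P}(e \sub V_i) \le (i/R)^{|e|}$ unless $e$ is a cell in $M$. Those cells are light, so $\mb{E}\sum_i\Lambda_i \le Y+R^Dn^{d-3/2}$. Now (\ref{Z}) follows from Jensen's inequality, as $R$ is arbitrary. \qed

\section{Counting matchings} \label{sec:nibble}

Here we count matchings using the R\"odl nibble \cite{R}, guided by a fractional matching. Guided processes were used for counting by Cuckler and Kahn \cite{CK}, Simkin \cite{S}, and Kwan, Safavi and Wang \cite{KSW}. We need to allow loads less than $1$, and to control where the uncovered vertices lie. Henceforth $\beta=1/(300D^2)$.

\begin{lemma} \label{nibble}
Fix $c>0$. Let $H$ be a $D$-graph with $O(n^{d-1})$ vertices and pair degrees at most $2$. Suppose its edges have weights $y_e \in [c/n,1/(cn)]$ with all loads $u_v := \sum_{e \ni v} y_e \le 1$. Let $V^*$ be a set of vertices that meets every edge and has $u_v \ge 1-n^{-1/4}$ for all $v \in V^*$. Let $\mc{X}$ be a family of at most $n^{d+1}$ subsets of $V^*$, each of size at most $n$. Put
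\[ \Psi = -\sum_e y_e\log y_e - \sum_v \psi(u_v) - (D-1)\sum_e y_e. \]
Then at least $\exp(\Psi-o(n^{d-1}))$ matchings in $H$ cover all but at most $n^{1-\beta}$ vertices of every $X \in \mc{X}$.
\end{lemma}

\nib{Proof.}
Fix a small $\tau>0$ and put $\sigma=\tau\exp(-D\tau)$ and $t_i=1-(1-\sigma)^i$. Let $R=O(\log\log n)$ be least with $1-t_R \le \log^{-2}n$. For $0 \le i \le R$ define
\[ y^i_e = \frac{(1-t_i)y_e}{\prod_{v \in e}(1-t_iu_v)} = \tO(1/n) \quad \text{and} \quad u^i_v = \frac{(1-t_i)u_v}{1-t_iu_v} \le 1. \]
As $1-\sigma u^i_v=(1-t_{i+1}u_v)/(1-t_iu_v)$, we have
\begin{equation} \label{rec}
y^{i+1}_e = \frac{(1-\sigma)y^i_e}{\prod_{v \in e}(1-\sigma u^i_v)} \quad \text{and} \quad u^{i+1}_v=\frac{(1-\sigma)u^i_v}{1-\sigma u^i_v}.
\end{equation}

Let $H_0=H$. In round $i<R$ we form a sample $S_i$ by taking each edge $e$ of $H_i$ independently with probability $p_e=\tau y^i_e$. Each sampled edge is independently \emph{approved} with probability $\exp(-\tau\sum_{v \in e}(1-u^i_v))$. Let $M_i$ be the set of approved edges that meet no other sampled edge. We obtain $H_{i+1}$ by deleting the vertices covered by $M_i$.

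We claim that whp for all $i \le R$ and all vertices $v$ of $H_i$ we have
\begin{equation} \label{inv}
\sum \{ y^i_e : v \in e \in H_i \} = u^i_v \pm \theta_i, \quad \text{where } \theta_i=A^in^{-1/3}=\tO(n^{-1/3})
\end{equation}
and $A=A(D)$ is large. Suppose this holds for some $i$, and condition on $H_i$. Any $j \le D$ disjoint edges $e_1,\dots,e_j$ all lie in $M_i$ with probability $(1+O(\theta_i))\prod_l \sigma y^i_{e_l}$. Thus any $j \le D$ vertices are all covered with probability $\prod_v \sigma u^i_v+O(\theta_i)$; here coinciding or intersecting edges contribute $\tO(1/n)$, by the bound on pair degrees. By inclusion--exclusion, none of them is covered with probability $\prod_v(1-\sigma u^i_v)+O(\theta_i)$. Now fix $v$ and let $X_v$ be the sum of $y^{i+1}_e$ over all $e \in H_i$ containing $v$ such that $e \sm \{v\}$ remains uncovered. By (\ref{rec}) we have $\mb{E}X_v=u^{i+1}_v+O(\theta_i)$.

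Changing the outcome for one edge changes $M_i$ by at most $D+1$ edges, and so changes $X_v$ by $\tO(1/n)$. We first expose the edges that contain a neighbour of $v$. Their sampling probabilities sum to $\tO(n)$, and whp $\tO(n)$ of them are sampled. Then $X_v$ depends only on the edges meeting these sampled edges, whose sampling probabilities again sum to $\tO(n)$. Applying (\ref{freedman}) at each of the two steps gives $X_v=\mb{E}X_v \pm n^{-1/3}$ whp. This proves the claim. If (\ref{inv}) ever fails, we take all subsequent hypergraphs and matchings to be empty.

Suppose that it never fails. Each $v \in V^*$ has $u^R_v=1-\tO(n^{-1/4})$. Retaining each edge of $H_R$ with probability $n^{1/2}y^R_e$, we find a subgraph with all degrees at most $\Delta=n^{1/2}+n^{0.3}$, in which the vertices of $V^* \cap V(H_R)$ have degrees at least $n^{1/2}-n^{0.3}$. We apply Theorem \ref{egj} with the weightings $e \mapsto |e \cap X|$, for those $X \in \mc{X}$ having at least $n^{1/2}$ vertices in $H_R$. This gives a matching $M_R$ such that $M=M_0 \cup \dots \cup M_R$ misses at most $n^{1-\beta}$ vertices of each $X \in \mc{X}$. As failure has probability $n^{-\omega(1)}$, it now suffices to bound $\Ent(M)$ from below.

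Let $\nu=1-\exp(-D\tau)$ and let $h(p)=p(1-\log p)+O(p^2)$ be the binary entropy function. Given the earlier rounds, an edge $e \in H_i$ lies in $S_i \sm M_i$ with probability $(\nu+O(\theta_i))p_e$. As $S_i$ is determined by $M_i$ and $S_i \sm M_i$, the conditional entropy of $M_i$ is at least
\[ \sum_{e \in H_i} \big( h(p_e)-h((\nu+O(\theta_i))p_e) \big) = \sum_{e \in H_i} \sigma y^i_e \big( 1-\delta_\tau-\log(\sigma y^i_e) \big) + \tO(n^{d-4/3}), \]
where $\delta_\tau=-\log(1-\nu)-\frac{\nu\log\nu}{1-\nu}$ tends to $0$ with $\tau$. Multiplying the survival probabilities found above gives $\mb{P}(e \in H_i)=(1+\tO(n^{-1/3}))\prod_{v \in e}(1-t_iu_v)$. Writing $a_i=t_{i+1}-t_i$, we deduce
\[ \Ent(M_0,\dots,M_R) \ge \sum_{i<R} a_i \sum_e y_e \Big( 1-\delta_\tau-\log (a_iy_e)+\sum_{v \in e}\log(1-t_iu_v) \Big) - o(n^{d-1}). \]

To recover the sequence from $M$ we must name the round of each edge. Put $a_R=1-t_R$, so that $\sum_{i \le R} a_i=1$. By Gibbs' inequality, the entropy of the sequence given $M$ is at most $-\sum_{i \le R} \mb{E}|M_i|\log a_i$. For $i<R$ we have $\mb{E}|M_i|=(1+\tO(n^{-1/3}))a_i\sum_e y_e$, so these terms cancel the terms in $\log a_i$ above. The last term is $o(n^{d-1})$, as $\mb{E}|M_R| \le \mb{E}|V^* \cap V(H_R)| = O(a_Rn^{d-1})$. Finally, $\sum_{i<R} a_i=1-O(\log^{-2}n)$, and for $u \in [0,1]$ we have
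\[ u\sum_{i<R} a_i\log(1-t_iu) \ge u\int_0^1\log(1-tu)\,dt = -u-\psi(u). \]
As $\sum_v u_v=D\sum_e y_e$, we obtain $\Ent(M) \ge \Psi-(O(\delta_\tau)+o(1))n^{d-1}$. The lemma follows, as $\tau$ is arbitrary. \qed

\section{Flats and tight lines} \label{sec:flats}

We now identify the board with $\mb{Z}_n^d$. A \emph{line} is a set $z+\mb{Z}_n\eps$ with $\eps \in \mc{E}$. It has $n$ cells, and is the union of at most $d$ segments with direction $\eps$. Each cell is on $D$ lines, and any two lines share at most two cells. We will single out certain lines, which we call tight, and construct configurations with exactly one queen on each of them. All segments of the other lines will have room to spare.

\subsection{Levels}

Fix $\gamma>0$, sufficiently small in terms of $d$, and put
\[ \kappa=9d^2\gamma \quad \text{and} \quad \gamma_j=\gamma^{1+j/(2d)} \text{ for } 0 \le j \le d. \]
Each $\gamma_j$ is much smaller than the one before, but all are much larger than $\gamma^2$. We index coordinates by $\{\pm 1,\dots,\pm d\}$, with the convention $z_{-i}=-z_i$ for cells and real vectors alike. We write $\|u\|$ for the distance from $u$ to $0$ in $\mb{Z}_n$.

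Given a cell $z$, let $\Gamma_j(z)$ be the graph on these indices that joins $a$ and $b$ if $\|z_a-z_b\| \le \gamma_jn$. Let $L_j(z)$ be the space of all $v \in \mb{R}^d$ with $v_a=v_b$ for every edge $ab$ of $\Gamma_j(z)$. Then $L_0(z) \sub \dots \sub L_d(z)$. Each $L_j(z)$ has a basis of vectors in $\mc{E}$ with disjoint supports, one for each pair of distinct components $\{X,-X\}$ of $\Gamma_j(z)$. We call these its \emph{axes}; up to scaling they are its nonzero vectors of minimal support.

\begin{defn}
The \emph{level} $\lev(z)$ is the least $k \ge 0$ with $\dim L_k(z) \le k$. If $k \ge 1$ then by minimality $L_{k-1}(z)=L_k(z)$, and this space has $k$ axes $\eps^1,\dots,\eps^k$. We call $F(z)=z+\mb{Z}_n\eps^1+\dots+\mb{Z}_n\eps^k$ a \emph{flat} of level $k$. Its lines with directions $\eps^1,\dots,\eps^k$ are its \emph{axis lines}, and its cells of level $k$ are \emph{generic}.

A direction is \emph{full} if it has no zero coordinate. A line is \emph{tight} if it is an axis line of some flat and its direction is not full. Otherwise it is \emph{loose}.
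\end{defn}

For example, let $d=3$. Most cells have level $3$, and their flat is the whole board. If $z_1$ is very close to $z_2$ and there are no other near coincidences then $z$ has level $2$, and $F(z)$ is a plane with axes $(1,1,0)$ and $(0,0,1)$.

Suppose $\lev(z)=k$ and $z' \in F(z)$. For each edge $ab$ of $\Gamma_k(z)$ we have $z'_a-z'_b=z_a-z_b$, so $L_k(z') \sub L_k(z)$. Thus $\lev(z') \le k$, and if $z'$ is generic then $F(z')=F(z)$.

Now consider a line $\ell$ with direction $\eps$. Call $z \in \ell$ \emph{typical} if $\|z_a-z_b\|>\gamma n$ whenever $\eps_a \ne \eps_b$. Each such pair excludes at most $2(2\gamma n+1)$ cells, so all but at most $\kappa n$ cells of $\ell$ are typical. If $z$ is typical then $\eps \in L_j(z)$ and $L_j(z') \sub L_j(z)$ for all $j$ and all $z' \in \ell$. Hence the typical cells have a common level, which we call the \emph{level} of $\ell$, and no cell of $\ell$ has a higher level. If $\eps$ is a coordinate vector then it is an axis of $L_j(z)$, so lines in coordinate directions are tight.

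\begin{lemma} \label{lines}
Let $\ell$ be a line of level $k$ whose direction $\eps$ is not full.
\begin{enumerate}
\item If $\ell$ is tight then it is an axis line of $F(z)$ for every $z \in \ell$ of level $k$.
\item If $\ell$ is tight then some $z \in \ell$ has $|z_i-n/2| \le d\gamma_kn+1$ for all $i$ in the support of $\eps$.
\item If $\ell$ is loose then its segments have at most $(1-\gamma_{k-1})n+1$ cells.
\end{enumerate}
\end{lemma}

\nib{Proof.}
Let $z \in \ell$ be typical. The set $X=\{a:\eps_a=1\}$ is a union of components of each $\Gamma_j(z)$, and it is a single component if and only if $\eps$ is an axis of $L_j(z)$.

Suppose $\ell$ is an axis line of $F(z')$, where $\lev(z')=j$. Then $k \le j$ and $\eps \in L_k(z) \sub L_j(z) \sub L_j(z')$. As $\eps$ has minimal support in the last space, it is an axis of $L_k(z)$. Any other cell of $\ell$ with level $k$ is generic in $F(z)$, so (i) holds. Also $\|z_a-z_b\| \le d\gamma_kn$ for all $a,b \in X$, so we obtain (ii) by moving along $\ell$ until one coordinate in the support equals $\lfloor n/2 \rfloor$.

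If $\ell$ is loose then $\eps$ is not an axis of $L_{k-1}(z)=L_k(z)$, so $\|z_a-z_b\|>\gamma_{k-1}n$ for some $a,b \in X$. Considering just these two coordinates gives (iii). \qed

\subsection{Regular fractional configurations}

The next lemma allows us to correct the loads of all tight lines at once.

\begin{lemma} \label{correct}
Let $g$ be a real function on the cells with $|g(\ell)| \le \Delta_k$ for all tight lines $\ell$ of level $k$, and let $\Delta=\max_k\Delta_k$. Then there is a function $g'$, vanishing on cells of level $0$, such that $g'(\ell)=g(\ell)$ for all tight $\ell$, and $n|g'(z)| \le 2^{2d+3}(\Delta_k+\kappa\Delta)$ whenever $\lev(z)=k \ge 1$.
\end{lemma}

\nib{Proof.}
We start with $g'=0$ and define its values one level at a time. Suppose that we have treated levels less than $k$, so that tight lines of these levels have the correct sums, and $n|g'| \le B$. Consider a flat $F$ of level $k$ with tight axis lines, and let $p$ be the restriction of $g-g'$ to $F$. Its sums vanish on axis lines of level less than $k$, and are at most $A=\Delta_k+\kappa B$ in absolute value on the others.

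Let $E_j$ denote averaging along the $j$th axis, and let $q=p-\prod_j(1-E_j)p$. Then $q$ has the same sums as $p$ on all axis lines, and expanding the product gives $n|q| \le 2^kA$. We add $q$ to $g'$ on the generic cells. The remaining error on an axis line is the sum of $q$ over its non-generic cells. This is still zero for lines of level less than $k$, and is at most $2^k\kappa A \le A/2$ in absolute value for the others. Repeating this step and passing to the limit, we correct all axis lines of $F$, with $n|g'| \le 2^{k+1}(\Delta_k+\kappa B)$ on the generic cells. Different flats of level $k$ do not interact. By induction we can take $B=2^{d+2}\Delta$ throughout, and the stated bound follows. \qed

\begin{defn}
A fractional configuration $y$ is \emph{$(\gamma,c)$-regular} if $c \le ny_z \le 1/c$ for all cells $z$, every tight line has load $1$, and every segment of a loose line has load at most $1-c$.
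\end{defn}

To any fractional configuration $y$ on the board of side $n$ we associate the probability density $f_y(t)=ny_{\lfloor nt \rfloor}$ on $[0,1)^d$, which we extend by zero to $\mb{R}^d$. We now show that a fractional configuration on a fixed board can be approximated by regular ones on all large boards.

\begin{lemma} \label{regular}
Let $x$ be a fractional configuration on the board of side $m$, where $m \ge m_0(d)$, and let $\delta>0$. For any sufficiently small $\gamma$ there is $c>0$ such that, for all large $n$, the board of side $n$ has a $(\gamma,c)$-regular fractional configuration $y$ with $I(y) \le I(x)+\delta$ and $\|f_y-f_x\|_1 \le \delta$.
\end{lemma}

\nib{Proof.}
First we consider segments of length $m$ on the small board. If the direction has a zero in coordinate $j$ then the load must be $1$, as the $m$ translates of the segment in this coordinate have total load $m$.

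On the other hand, let $\eps$ be full. Regard the Laurent polynomial $\prod_{\eps' \in \mc{E} \sm \{\eps\}}(1-X^{\eps'})$ as a finitely supported function on $\mb{Z}^d$. Its sums along lattice lines vanish in every direction $\eps' \ne \eps$. They do not all vanish in direction $\eps$, as the group ring of $\mb{Z}^d/\mb{Z}\eps$ has no zero divisors. For $m \ge m_0(d)$ we can therefore add a small multiple of a translate of this function to the constant $1/m$, so as to reduce the load of the unique segment of length $m$ with direction $\eps$. Averaging over $\eps$ gives a fractional configuration in which all loads in full directions are less than $1$. By convexity and continuity, we may thus assume that $x=(1-\eta)x'+\eta/m$, where $0<\eta<1$ and $x'$ is a fractional configuration with this property.

In the rest of the proof implied constants may depend on $x$ and $\eta$, but not on $\gamma$. Let $f=f_x$ and $y^0_z=f(z/n)/n$. The segment through $z$ with direction $\eps$ has $y^0$-load $u_\eps(z/n)+O(1/n)$, where
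\begin{equation} \label{average}
u_\eps(t) = \int_{\mb{R}} f(t+r\eps)\,dr = \int_0^1 x\big( \lfloor mt+r\eps \rfloor+\mb{Z}\eps \big)\,dr.
\end{equation}
The last expression is an average of loads of $x$. Applying the same formula to $x'$, we see that every segment $s$ has
\begin{equation} \label{slack}
y^0(s) \le 1-\eta+\eta|s|/n+O(1/n),
\end{equation}
and that loads in full directions are bounded away from $1$.

Suppose $\eps$ is not full. If $t \in [0,1)^d$ has all coordinates in the support of $\eps$ equal to $1/2$ then (\ref{average}) averages over segments of length $m$, so $u_\eps(t)=1$. Moreover, $u_\eps$ is Lipschitz in these coordinates. By Lemma \ref{lines}(ii), a tight line of level $k$ thus has one segment with load $1+O(\gamma_k)$, and only $O(\gamma_kn)$ other cells. Its total load is $1+O(\gamma_k)$.

We apply Lemma \ref{correct} to $g=1/n-y^0$ and put $y=y^0+g'$. Then all tight lines have load $1$. On cells of level $k$ we have $n|g'|=O(\gamma_k+\gamma^2)=O(\gamma_k)$, so the sum of $|g'|$ over any line of level $k$ is $O(\gamma_k+\kappa\gamma)=O(\gamma_k)$. By (\ref{slack}) and Lemma \ref{lines}(iii), a segment of a loose line of level $k$ in a non-full direction has load at most $1-\eta\gamma_{k-1}+O(\gamma_k)$. As $\gamma_k/\gamma_{k-1}=\gamma^{1/(2d)}$ and $ny^0 \ge \eta$, for small $\gamma$ we see that $y$ is $(\gamma,c)$-regular for some $c>0$.

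Finally, as $n \to \infty$ and then $\gamma \to 0$, we have $\|f_y-f\|_1 \to 0$ and
\[ I(y) \to D-1+\int f\log f+\sum_\eps \int \psi(u_\eps(t))\,dt, \]
where the integral for $\eps$ is over a hyperplane $t_i=0$ with $\eps_i \ne 0$. By (\ref{average}) and convexity of $\psi$, this integral is at most $m^{1-d}\sum_s\psi(x(s))$, summed over segments with direction $\eps$. Thus the limit is at most $I(x)$. \qed

\section{Switches} \label{sec:switch}

The exchanges in this section adapt Keevash's randomised algebraic template \cite{K1,Kc}, in which a group of characteristic two supplies many octahedra that can be flipped.

For each flat $F$ of level $k$ we fix an origin and an order of the axes, thus identifying $F$ with $\mb{Z}_n^k$. Let $\Phi(F)$ be the set of restrictions of generic cells to subsets of $[k]$. Its members of size $k-1$ correspond to the axis lines of level $k$. The typical cells on an axis line through a generic cell are generic, so we have the following property.
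\begin{enumerate}
\item[$(*)$] If $e \in \Phi(F)$ does not involve coordinate $j$ then all but at most $\kappa n$ of its extensions to coordinate $j$ are in $\Phi(F)$.
\end{enumerate}

Let $\mb{A}$ be an elementary abelian $2$-group with $n/2<|\mb{A}| \le n$. Given functions $\phi_1,\dots,\phi_d:\mb{Z}_n \to \mb{A}$, we give each cell $z$ of the board the \emph{label} $\lambda(z)=\sum_i\phi_i(z_i)$. The \emph{template} $T$ is the set of cells with label $0$. In the coordinates of a flat of level $k \ge 1$ we can write $\lambda(x)=\lambda_1(x_1)+\dots+\lambda_k(x_k)$, by collecting the terms in the support of each axis and adding the constant terms to $\lambda_1$. We call $\lambda_j(u)$ the label of the value $u$ in coordinate $j$. The supports are disjoint, so if the $\phi_i$ are independent uniformly random functions then so are the $\lambda_j$.

\begin{defn}
A \emph{pivot} of level $k \ge 1$ is a pair $(F,x)$, where $F$ is a flat of level $k$, $x \in F$, and the $k$ axis lines through $x$ are tight and have level $k$.

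Choose $x' \in F$, and for $S \sub [k]$ let $x^S$ be the cell that agrees with $x'$ on $S$ and with $x$ elsewhere. For each nonempty $S$ of even size choose $v^S \in F$, and for $J \sub [k]$ let $x^{S,J}$ be the cell that agrees with $v^S$ on $J$ and with $x^S$ elsewhere. Put
\[ U=\{x^{S,J}: |J| \text{ odd}\}, \qquad W=\{x^S: |S| \text{ odd}\} \cup \{x^{S,J}: |J| \text{ even}, J \ne \emptyset\}. \]
We call the coordinates of $x'$ and the $v^S$ the \emph{new values}. These choices form a \emph{switch} at $(F,x)$ if
\begin{enumerate}
\item for each $j$, the values $x_j$, $x'_j$ and all $v^S_j$ are distinct,
\item all cells of $U \cup W$ are generic, and no line contains two of them unless it is an axis line of $F$,
\item $\lambda_j(v^S_j)=\lambda_j(x^S_j)+\lambda(x^S)$ for all $S$ and $j$.
\end{enumerate}
The switch \emph{uses} each line that meets $U \cup W$, except for the axis lines through $x$.
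\end{defn}

For example, if $k=1$ then $U=\emptyset$ and $W=\{x'\}$. In general, (iii) gives
\begin{equation} \label{label}
\lambda(x^{S,J})=(1+|J|)\lambda(x^S),
\end{equation}
so $U \sub T$. In a box with two values in each coordinate, the even cells and the odd cells cover the same axis lines. Applying this to the box of cells $x^S$, and to the box of cells $x^{S,J}$ for each $S$, we obtain the key property of a switch.
\begin{enumerate}
\item[$(**)$] The sets $W$ and $U \cup \{x\}$ meet the same axis lines of $F$, and each meets any such line exactly once.
\end{enumerate}

\begin{lemma} \label{template}
We can choose $\phi_1,\dots,\phi_d$ so that no line has more than $\log^2n$ cells with the same label, and each pivot of level $k$ has at least $n^k/4$ switches.
\end{lemma}

\nib{Proof.}
We choose the $\phi_i$ uniformly at random. The labels along any line are independent and uniform, so the first property holds whp. It implies that all fibres of each $\lambda_j$ have size at most $\log^2n$.

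Fix a pivot $(F,x)$. We claim that at least half of all choices of new values satisfy (i) and (ii). For a uniformly random choice, (i) fails with probability $O(1/n)$. Each of the at most $4^k$ cells of $U \cup W$ has a new coordinate, so extends a member of $\Phi(F)$ by independent uniform values. By $(*)$ it is non-generic with probability at most $k\kappa$. The difference of any two of these cells is uniform on the span of some nonempty set of axes. If this set has two or more members then the cells are collinear with probability $O(1/n)$. If it has one member then they lie on a second line with probability $O(1/n)$. This proves the claim.

Now condition on the labels $\lambda_j(x_j)$. Let $t$ be the number of values $v^S_j$. Any choice satisfying (i) satisfies (iii) with probability $|\mb{A}|^{-t}$, so the expected number of switches is at least $n^{k+t}|\mb{A}|^{-t}/2 \ge n^k/2$.

For concentration, call a value \emph{active} if it is among the first $\log^2n$ elements of its fibre under $\lambda_j$, and let $Z$ count the switches whose new values are all active. Whp $Z$ counts all switches, so $\mb{E}Z \ge n^k/3$. By (iii), $x'$ determines the labels of all $v^S_j$. Conversely, the label $\lambda_j(v^S_j)=\sum_{i \ne j}\lambda_i(x^S_i)$ determines the label of one coordinate of $x'$ in terms of the others, as $|S| \ge 2$. Hence $\tO(n^{k-1})$ of the switches counted by $Z$ have any given new value. Changing one label alters the label or activity of at most three values, and so changes $Z$ by $\tO(n^{k-1})$. There are at most $kn$ labels, so $Z \ge n^k/4$ whp by McDiarmid's inequality. \qed

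We fix such a choice from now on. Note that a pivot of level $k$ has $\tO(n^k)$ switches. We say that a set of lines is \emph{$\eta$-sparse} if every line meets at most $\eta n$ of its members.

\begin{lemma} \label{spread}
Let $\ell$ be a line.
\begin{enumerate}
\item At any pivot of level $k$ there are $\tO(n^{k-1})$ switches that use $\ell$.
\item Let $\mc{D}$ be a set of pivots $(F,x)$ of level $k$ such that the axis lines through the cells $x$ are all distinct and form an $\eta$-sparse set. Then in total $\tO(\eta n^k)$ switches at members of $\mc{D}$ use $\ell$.
\end{enumerate}
\end{lemma}

\nib{Proof.}
We consider separately each position in $U \cup W$ for a cell $z \in \ell$. First suppose $z=x^{\{j\}}$. Then $\ell$ meets the $j$th axis line through $x$ and is distinct from it. This leaves at most two choices for $x'_j$, and so $\tO(n^{k-1})$ switches at each pivot. In (ii) it can happen for at most $\eta n$ pivots.

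Otherwise $z$ is $x^S$ or $x^{S,J}$ with $|S| \ge 2$. We claim that there are $\tO(n)$ possibilities for the pair $(F,x^S)$. As $z$ is generic it determines $F$, so this is clear if $z=x^S$. If $z=x^{S,J}$ then $z$ and $\lambda(x^S)$ determine the labels of all coordinates of $x^S$, and so determine $x^S$ in $\tO(1)$ ways. By (\ref{label}), if $|J|$ is even then $\lambda(x^S)=\lambda(z)$, and there are $n$ choices for $z$. If $|J|$ is odd then there are $\tO(1)$ choices for $z \in T \cap \ell$ and at most $n$ for $\lambda(x^S)$. This proves the claim.

Given $x$ and $x^S$ there are $\tO(n^{k-|S|})$ switches, which proves (i). For (ii), note that at most $\eta n$ pivots $(F,x) \in \mc{D}$ have $x$ in any given plane of $F$ spanned by two axes, as their axis lines in one direction all meet a fixed line in the other. Thus at most $\eta n^{|S|-1}$ of them agree with a given $x^S$ outside $S$, and (ii) follows. \qed

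\section{The lower bound} \label{sec:lower}

Our aim in this section is the following estimate.

\begin{lemma} \label{lower}
Fix a small $\gamma>0$ and $c>0$. If $y$ is a $(\gamma,c)$-regular fractional configuration on the board of side $n$ then
\[ \log Q_d(n) \ge n^{d-1}(\log n-I(y)-O(\gamma)-o(1)), \]
where the constant in $O(\gamma)$ depends only on $d$.
\end{lemma}

\subsection{Setting lines aside}

Let $b=4^dD+1$, let $C$ be as in Theorem \ref{keevash}, and let $K$ be large in terms of $b$ and $C$. We define
\[ \rho_0=0, \quad \pi_0=n^{-\beta}, \quad \rho_k=\pi_{k-1}^{1/K}, \quad \pi_k=\rho_k^{1/K} \quad \text{for } k \in [d]. \]
Thus $\pi_0<\rho_1<\pi_1<\dots<\rho_d<\pi_d$ are all small negative powers of $n$. Independently for each line $\ell$, we give $\ell$ at most one of the following marks.
\begin{itemize}
\item For each $z \in T \cap \ell$, it is marked with $z$ with probability $\pi_{\lev(z)}$.
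\item For each $k \in [d]$, it is marked \emph{$k$-spare} with probability $\pi_k$ if it is loose, or with probability $\pi_k|\{z \in \ell:\lev(z)>k\}|/n$ if it is tight.
\item If it is tight, it is marked \emph{reserved} with probability $r_\ell=\sum_{z \in \ell}\rho_{\lev(z)}/n$.
\end{itemize}
A tight line of level $k$ has $\rho_k/2 \le r_\ell \le \rho_k$. Let $P$ be the set of $z \in T$ such that all $D$ lines through $z$ are marked with $z$. No line contains two cells of $P$. We call a line \emph{free} if it misses $P$ and is neither spare nor reserved, and we call a cell free if all lines through it are free. A switch at a pivot $(F,x)$ of level $k$ is \emph{available} if $U \sub P$ and every line meeting $W$ is either an axis line of $F$ or $k$-spare.

\begin{lemma} \label{marks}
We can choose the marks so that the following hold for all $k \in [d]$.
\begin{enumerate}
\item The reserved lines of level $k$ form an $O(\rho_k)$-sparse set. The lines that are $j$-spare or marked with a cell of level $j$, for some $j<k$, form an $\tO(\pi_{k-1})$-sparse set.
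\item Each pivot of level $k$ has at least $\pi_k^bn^k$ available switches.
\item Let $F$ be a flat of level $k \ge 3$. Given at most $C$ members of $\Phi(F)$ not involving coordinate $j$, at least $\rho_k^{C+1}n$ values in coordinate $j$ extend them all to members of $\Phi(F)$, in such a way that the extensions of size $k-1$ are reserved lines.
\item For generic $z$ in such a flat let $\omega_z=\rho_k/(n\prod_\ell r_\ell)$, the product being over the axis lines through $z$. On each axis line of level $k$, the generic cells whose other axis lines are all reserved have total weight $1+O(\pi_{k-1})$ under $\omega$.
\item There is a weighting $\hat{y}$, supported on the free cells, with $\hat{y}_z=(1+o(1))y_z$ for all free $z$ and $\sum_z|\hat{y}_z-y_z|=\tO(\pi_dn^{d-1})$, such that $1-n^{-1/4} \le \hat{y}(\ell) \le 1$ for all free tight lines $\ell$.
\end{enumerate}
\end{lemma}

\nib{Proof.}
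Property (i) holds whp by Chernoff's inequality. So does (iii): by $(*)$, at least $n/2$ values give extensions in $\Phi(F)$, and these succeed independently, each with probability at least $(\rho_k/2)^C$. The total weight in (iv) on a line $\ell$ is a sum of at most $n$ independent terms of size $O(\rho_k^{1-k}/n)$. Its mean is $\rho_k|\{z \in \ell:\lev(z)=k\}|/(nr_\ell)=1+O(\rho_{k-1}/\rho_k)$, so (iv) also holds whp.

For (ii), consider a switch in a flat $F$ of level $k$. By Lemma \ref{lines}(i), a line meeting $W$ that is not an axis line of $F$ is loose or has level greater than $k$. Thus availability prescribes the marks of fewer than $b$ distinct lines, each of which is correct with probability at least $\pi_k/2$. The expected number of available switches at a pivot is therefore $\Omega(\pi_k^{b-1}n^k)$. The mark of $\ell$ affects this number by at most the number $c_\ell$ of switches using $\ell$. We have $\sum_\ell c_\ell=\tO(n^k)$, so $\sum_\ell c_\ell^2=\tO(n^{2k-1})$ by Lemma \ref{spread}(i). McDiarmid's inequality gives (ii) whp.

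For (v), note that a tight line $\ell$ fails to be free with probability $g(\ell)=\tO(\pi_d)$, where
\[ g(z)=1_{z \in T}\,\pi_{\lev(z)}^D+n^{-1}\Big( \rho_{\lev(z)}+\sum_{1 \le k<\lev(z)}\pi_k \Big). \]
Take $g'$ from Lemma \ref{correct} and put $y'_z=(y_z-g'(z))/\mb{P}(z \text{ is free})=(1+\tO(\pi_d))y_z$. Fix a tight line $\ell$. For $z \in \ell$ let $I_z$ indicate that the other lines through $z$ are all free, and let $X=\sum_{z \in \ell}I_zy'_z$.

Whether a line is free depends only on its own mark and the marks of the lines with which it shares a template cell. Thus it depends on $\tO(1)$ marks, and each mark affects $\tO(1)$ lines. In particular, for all but $\tO(1)$ cells $z \in \ell$, the variable $I_z$ is independent of whether $\ell$ is free, so that $\mb{P}(z \text{ is free})=(1-g(\ell))\mb{E}I_z$. As $y(\ell)-g'(\ell)=1-g(\ell)$, we deduce $\mb{E}X=1+\tO(1/n)$. Also $X$ depends on $\tO(n)$ marks, each affecting it by $\tO(1/n)$, so $X=1 \pm n^{-1/3}$ whp. We define $\hat{y}_z=y'_z/(1+n^{-1/3})$ for free $z$. By Markov's inequality, with probability $1-o(1)$ only $\tO(\pi_dn^d)$ cells are not free, and then (v) holds. \qed

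\subsection{Completion}

Fix marks as in Lemma \ref{marks}. Let $H$ be the $D$-graph whose vertices are the free tight lines and the segments of free loose lines. It has an edge for each free cell, consisting of the $D$ vertices that contain this cell. We regard matchings in $H$ as sets of cells.

\begin{lemma} \label{complete}
Let $M$ be a matching in $H$ such that the free tight lines missing $M$ form an $O(\pi_0)$-sparse set. Then $M$ is contained in a configuration.
\end{lemma}

\nib{Proof.}
Starting from $Q_0=M \cup P$, we construct sets of cells $Q_0,\dots,Q_d$ such that
\begin{enumerate}[label=(\alph*)]
\item each segment and each tight line contains at most one cell of $Q_k$, and each tight line of level at most $k$ contains exactly one,
\item $Q_0 \sm Q_k$ consists of cells of $P$ with level at most $k$,
\item each line meeting $Q_k \sm Q_0$ is either tight of level at most $k$, or $j$-spare for some $j \le k$.
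\end{enumerate}
These hold for $k=0$. As lines in coordinate directions are tight, $Q_d$ will be a configuration containing $M$.

Suppose we have $Q_{k-1}$, and let $\mc{L}$ be the set of tight lines of level $k$ that miss it. Reserved lines miss $Q_0$, so by (c) all reserved lines of level $k$ are in $\mc{L}$. Any other member of $\mc{L}$ is free and misses $M$, or is $j$-spare for some $j<k$, or contains a cell of $P \sm Q_{k-1}$. By (b) and Lemma \ref{marks}(i), these other members form an $\tO(\pi_{k-1})$-sparse set, and $\mc{L}$ is $O(\rho_k)$-sparse.

We claim that there is a set $\mc{D}$ of pivots $(F,x)$ of level $k$ such that each member of $\mc{L}$ occurs exactly once as an axis line through $x$, and no other lines occur. By Lemma \ref{lines}(i) we can treat each flat $F$ of level $k$ with tight axis lines separately. Let $G$ be the set of its axis lines that miss $Q_{k-1}$. By (a), these are exactly its axis lines in $\mc{L}$.

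Fix some of the coordinates of $F$, leaving a subbox $F'$ of dimension $t \ge 1$. By (a), in each of the $t$ remaining directions, the number of lines of $G$ within $F'$ is $n^{t-1}-|Q_{k-1} \cap F'|$. If $k=1$, we take any cell of $F$ as a pivot when $G$ is nonempty. If $k=2$, we pair the lines of $G$ in one direction with those in the other, and take their intersections.

If $k \ge 3$, we apply Theorem \ref{keevash} to $\Phi(F)$ and $G$ with $\theta=\rho_k^{C+1}$, where $V_j$ is the set of $j$th coordinates of generic cells. We have just checked its condition (i), and its condition (iii) holds by Lemma \ref{marks}(iii). For its condition (ii) we use the weights $\omega_z=\Theta(\rho_k^{1-k}/n)$. On any line of $G$, only $\tO(\pi_{k-1}n)$ cells lie on another line of $G$ that is not reserved. By Lemma \ref{marks}(iv), the blocks on this line have total weight $1+\tO(\pi_{k-1}\rho_k^{1-k})=1 \pm \theta^C$, as $\pi_{k-1}=\rho_k^K$. The theorem now provides the required pivots, and the claim follows.

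The cells $x$ may attack each other or $Q_{k-1}$, so we replace them using switches. Consider the graph on the available switches at members of $\mc{D}$ in which switches at different pivots are adjacent if they use a common line. By Lemma \ref{spread}(ii), its maximum degree is $\tO(\rho_kn^k)=\tO(\pi_k^Kn^k)$. Each pivot has at least $\pi_k^bn^k$ available switches. By Theorem \ref{haxell} we can choose one at each pivot so that no line is used twice. The resulting sets $U$ are disjoint, and by (b) they lie in $Q_{k-1}$. We form $Q_k$ by deleting all the sets $U$ and adding all the sets $W$.

Only cells of level $k$ are involved, so tight lines of lower level are unaffected. By $(**)$ and Lemma \ref{lines}(i), each line of $\mc{L}$ gains one queen, and the number of queens on any other tight line of level $k$ is unchanged. Any further line that meets some $W$ is $k$-spare. It contains only one added cell, by condition (ii) for switches and because it is used only once. It also misses $Q_{k-1}$, as it misses $Q_0$ and is not among the lines allowed by (c) for $k-1$. Thus (a), (b) and (c) hold for $Q_k$. \qed

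\nib{Proof of Lemma \ref{lower}.}
We apply Lemma \ref{nibble} to $H$ with the weights $\hat{y}$, taking $V^*$ to be the set of free tight lines. The hypotheses on weights and loads hold by regularity of $y$ and Lemma \ref{marks}(v). For each line $\ell$ and direction $\eps$, we include in $\mc{X}$ the set of members of $V^*$ with direction $\eps$ that meet $\ell$. We obtain $\exp(\Psi-o(n^{d-1}))$ matchings $M$, each of which lies in a configuration by Lemma \ref{complete}. Almost all lines in coordinate directions are free, so each $M$ has size $(1-o(1))n^{d-1}$. Any one configuration thus contains $\exp(o(n^{d-1}))$ of them, and so $\log Q_d(n) \ge \Psi-o(n^{d-1})$.

It remains to compare $\Psi$ with
\[ n^{d-1}(\log n-I(y)) = -\sum_z y_z\log y_z-\sum_s\psi(y(s))-(D-1)\sum_z y_z. \]
By Lemma \ref{marks}(v) and uniform continuity of $\psi$, replacing $y$ by $\hat{y}$ changes the right hand side by $o(n^{d-1})$. Segments of lines that are not free then contribute $\psi(0)=0$, and those in coordinate directions contribute $o(n^{d-1})$ in total. By Lemma \ref{lines}(ii), the other tight lines have $O(\gamma n^{d-1})$ segments. All remaining segments are vertices of $H$. As $\psi \le 0$, we deduce $\Psi \ge n^{d-1}(\log n-I(y)-O(\gamma)-o(1))$. \qed

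\section{The formula and the limit shape} \label{sec:proofs}

\nib{Proof of Theorem \ref{main}.}
Let $q_n=\log n-n^{1-d}\log Q_d(n)$. Lemmas \ref{regular} and \ref{lower} give $\limsup_n q_n \le \alpha_d(m)$ for every $m \ge m_0(d)$. In particular, Lemma \ref{upper} applies to the family of all configurations, and gives $q_n \ge \alpha_d(n)-o(1)$. Hence
\[ \limsup_n \alpha_d(n) \le \limsup_n q_n \le \inf_{m \ge m_0}\alpha_d(m) \le \liminf_n \alpha_d(n) \le \liminf_n q_n, \]
so both sequences tend to $\alpha_d=\inf_{m \ge m_0}\alpha_d(m)$. This is finite, as $\sum_z y_z\log(ny_z) \ge 0$ by convexity and $\psi$ is bounded. \qed

We can now justify the bounds on $\alpha_d$ in the introduction. Let $j=j(\eps)$ be the size of the support of $\eps$. For $0 \le u<1$ there are $(j(1-u)^{j-1}+o(1))n^{d-1}$ segments with direction $\eps$ and more than $un$ cells. Applying Jensen's inequality in each direction for a lower bound, and evaluating $I$ at the constant weighting for an upper bound, we obtain
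\[ \sum_{\eps \in \mc{E}} \big( 1+j\psi(1/j) \big) \le \alpha_d+1 \le \sum_{\eps \in \mc{E}} \frac{1}{j}. \]
For $d=3$ this gives $4.59<\alpha_3 \le 19/3$. In general $1+j\psi(1/j) \ge 1/(2j)$, so $\alpha_d=\Theta(3^d/d)$.

\medskip

\nib{Proof of Theorem \ref{shape}.}
Let $y^n$ minimise $I$ on the board of side $n$, and write $f_n=f_{y^n}$. Note that $I(y)$ is the sum of $\int f_y\log f_y$ and a convex function. By Pinsker's inequality, any fractional configuration $y$ on this board satisfies
\begin{equation} \label{pinsker}
I(y)-\alpha_d(n) \ge I(y)+I(y^n)-2I\big( (y+y^n)/2 \big) \ge \|f_y-f_n\|_1^2/4.
\end{equation}
Applying this to the output of Lemma \ref{regular} with $x=y^m$, and letting $\delta \to 0$ there, gives $\limsup_n\|f_n-f_m\|_1 \le 2(\alpha_d(m)-\alpha_d)^{1/2}$. Thus $(f_n)$ is a Cauchy sequence in $L^1$. Let $f^*$ be its limit.

Let $\mc{F}$ be the family of configurations with $n^{1-d}|Q \cap nA|>\int_A f^*+\delta$; the opposite deviation is treated in the same way. By Theorem \ref{main} we can assume $|\mc{F}| \ge (ne^{-\alpha_d-1})^{n^{d-1}}$. Let $y$ be as in Lemma \ref{upper}. Then $\int_A f_y \ge \int_A f^*+\delta-O(1/n)$, so $\|f_y-f_n\|_1 \ge 2\delta-o(1)$. By (\ref{pinsker}) we have $I(y) \ge \alpha_d+\delta^2-o(1)$, and the result follows from Lemma \ref{upper} and Theorem \ref{main}. \qed

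\section{Perspectives} \label{sec:end}

Any fractional configuration on a board of side at least $m_0(d)$ gives an upper bound on $\alpha_d$. It would be interesting to compute $\alpha_3$ accurately, as was done for $\alpha_2$ in \cite{NAB}, and to describe $f^*$ near the diagonal planes, where the loads are forced to be $1$.

Our argument applies only to very large boards, and we do not know the least $n$ with $\gcd(n,210)>1$ and $Q_3(n)>0$. It also depends on the spare room in short segments, so it does not apply to the toroidal board.

Finally, one can ask the same questions for other pieces. The proof of Lemma \ref{upper} applies to any finite set of directions that includes the coordinate directions. However, our completion uses the fact that every axis of every flat is a legal move. We expect that the upper bound is sharp in general.

\end{document}
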